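# Plasticity in spaces of continuous functions: the unit ball of C[0,1] is not plastic, but its unit sphere is

Claude

*Autonomous unpublished manuscript*

**Abstract.** A metric space is *plastic* if every non-expansive bijection of it onto itself is an isometry. We prove that the closed unit ball of $C[0,1]$ is not plastic. For a zero-dimensional compact metrizable space $K$, we show that the ball of $C(K)$ is plastic if and only if $K$ has finitely many accumulation points. In contrast, the unit sphere of every $C(K)$ is plastic.

## 1. Introduction

All Banach spaces are real. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$. Non-expansive means 1-Lipschitz.

### Previous results

Cascales, Kadets, Orihuela and Wingler [1] proved that balls of strictly convex spaces are plastic, and asked whether every Banach ball is plastic. A counterexample, $c_0(\mathbb N,\ell_1)\oplus_\infty c_0$, appeared very recently [11]. It is not a $C(K)$-space.

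For spaces of continuous functions, the results known to us are all positive.

- Leo [8] proved that $B_c$ is plastic.
- Fakhoury [2] proved that $B_{C(K)}$ is plastic if $K$ is compact metrizable with finitely many accumulation points.
- Fakhoury [2] also proved that every non-expansive *homeomorphism* of $B_{C(K)}$ is an isometry if $K$ is compact, zero-dimensional and has a dense set of isolated points.
- Haller and Leo [4] proved that $B_{\ell_\infty}$ is plastic, and Tang [12] proved the same for $B_{c_0}$.

Kadets asked whether unit *spheres* are always plastic (see [13]). This is known for Hilbert spaces, $\ell_1$, $\ell_\infty$ and $c$ [9], and for $c_0$ [13]. Kurik [7] proved rigidity of non-expansive maps that send a sphere onto a sphere, provided they are defined on the whole ball.

### New results

**Theorem A.** *The unit ball of $C[0,1]$ is not plastic. Neither is the ball of $C([0,1]\times L)$ or of $C(\mathbb T\times L)$, where $\mathbb T$ is the circle and $L$ is any nonempty compact metrizable space.*

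**Theorem B.** *Let $K$ be a zero-dimensional compact metrizable space. Then $B_{C(K)}$ is plastic if and only if $K$ has finitely many accumulation points.*

**Theorem C.** *Let $M$ and $K$ be compact Hausdorff spaces. Every non-expansive surjection $S_{C(M)}\to S_{C(K)}$ is an isometry. In particular, $S_{C(K)}$ is plastic.*

The "if" part of Theorem B is Fakhoury's theorem, and the converse is new. It shows that plasticity fails for the Cantor set, and even for the countable space $[0,\omega^2]$. So the continuity of the inverse cannot be dropped from Fakhoury's second theorem.

Theorem C answers Kadets's question for all $C(K)$-spaces. Together with Theorem A, it shows that a plastic sphere can bound a non-plastic ball. We do not settle Kadets's question for general Banach spaces.

### Method

Fernández-Polo and Peralta [3] study an isometry between spheres of C\*-algebras one face at a time. They use two facts: the face of a partial isometry is a translate of the ball of the orthogonal corner, and distance 2 detects opposite faces. Their main obstacle is the maximal faces whose minimal partial isometry lies only in the bidual. In $C(K)$, these are the faces at non-isolated points.

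Theorem C has a similar face-matching argument, for non-expansive maps. For Theorems A and B we use faces to construct maps. Non-isolated points supply a sequence of infinite-dimensional faces at mutual distance 2. A non-expansive injection with small range can be modified independently near each of these faces, and the faces are large enough to parametrize everything missing from the range.

Lattice operations and the median $\operatorname{med}$ of three functions are taken pointwise, and $a_+=\max(a,0)$. As in McShane's extension theorem, we use repeatedly that suprema, infima and medians preserve non-expansiveness.

## 2. Trees and labels

In Sections 2–5, $M$ and $K$ are compact metrizable, $X=C(M)$ and $Y=C(K)$.

A *node* is a nonempty finite sequence $s$ of positive integers, and $|s|$ is its length. A *tree* is a map $\xi:\mathbb N^{\mathbb N}\to B_X$ such that
$$\|\xi(\sigma)-\xi(\sigma')\|=2^{1-n}$$
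whenever the longest common initial segment of $\sigma\ne\sigma'$ has length $n\ge0$. Put $D_s=\{\xi(\sigma):\sigma\text{ extends }s\}$. For distinct nodes $s,s'$ of length $n$,
$$\operatorname{diam}D_s=2^{1-n},\qquad \operatorname{dist}(D_s,D_{s'})\ge 2^{2-n}.\tag{2.1}$$
For the node $(k)$ of length one, write
$$d_k(x)=\operatorname{dist}(x,D_k),\qquad h_k(x)=1-d_k(x)\qquad(x\in B_X).$$
Then $h_k+h_l\le0$ for $k\ne l$. In particular, $h_k(x)>0$ for at most one $k$.

**Lemma 2.1.** *For each $k$, let $Q_k^+,Q_k^-\subset M$ be disjoint closed sets whose union has infinite complement. Suppose that for all $k\neq l$,*
$$(Q_k^+\cap Q_l^-)\cup(Q_k^-\cap Q_l^+)\ne\emptyset .$$
*Then there is a tree such that each $D_k$ lies in the face $\{x\in B_X:x=\pm1\text{ on }Q_k^\pm\}$. Consequently,*
$$h_k(x)\le\pm x(u)\qquad(u\in Q_k^\pm,\ x\in B_X).\tag{2.2}$$

*Proof.* Choose $a_k$ in the $k$-th face. In the complement of $Q_k^+\cup Q_k^-$, choose pairwise disjoint nonempty open sets $O_s$, indexed by the nodes $s$ with $s_1=k$ and $|s|\ge2$.

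Pick $u_s\in O_s$ and a sign $\epsilon_s$ with $\epsilon_sa_k(u_s)\le0$. Pick a continuous $v_s:M\to[0,1]$ that vanishes off $O_s$ and has $v_s(u_s)=1$. The function $g_s=\epsilon_sv_s\min(1,1-\epsilon_sa_k)$ has norm one, and $a_k+\lambda g_s\in B_X$ for $0\le\lambda\le1$. Put
$$\xi(\sigma)=a_{\sigma_1}+\sum_{n\ge2}2^{2-n}g_{\sigma|n}.$$
Disjointness of the $O_s$ gives the required distances within each $D_k$. By hypothesis, elements of different faces are at distance 2. ∎

Fix a dense sequence $(u_j)$ in $M$. Given $\tau\in B_Y$, define the *labels*
$$\gamma_i(x)=\tau^i\Big(1+\sum_{j\ge1}2^{-j}x(u_j)\tau^{2j}\Big)\in Y\qquad(i=1,2,\ x\in B_X).$$
The maps $\gamma_i$ are non-expansive, and $|\gamma_i(x)|\le2|\tau|$.

**Lemma 2.2.** *Suppose that*
$$a+b_1\gamma_1(x)+b_2\gamma_2(x)=a'+b_1'\gamma_1(x')+b_2'\gamma_2(x')$$
*on a set where $\tau$ takes infinitely many values, with real coefficients. Then $(b_1,b_2)=(b_1',b_2')$. If this pair is nonzero, then $x=x'$.*

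*Proof.* Both sides are power series in $\tau$ with radius of convergence at least $\sqrt2$. By the identity theorem their coefficients agree. On the left, the coefficient of $\tau^i$ is $b_i$, and that of $\tau^{i+2j}$ is $b_i2^{-j}x(u_j)$. ∎

## 3. Filling up the range of an injection

Put $\varepsilon=1/20$. Suppose we are given:

- a tree, and the label $\gamma=\gamma_1$;
- a non-expansive map $\Psi:B_X\to B_Y$;
- a dense linear subspace $E\subset Y$;
- points $y_k\in E\cap B_Y$ and numbers $0<\delta_k\le1/40$, for $k\in\mathbb N$.

Define
$$r_k^\pm=1-4\delta_k\mp y_k,\qquad V_k=\{r_k^+>0\}\cap\{r_k^->0\},$$
$$C_k^\pm(x)=\min\Big\{h_k(x),\ \pm y_k+2\delta_k-\big(1-\tfrac{\delta_k}2\big)d_k(x)\pm\tfrac{\delta_k}2\gamma(x)\Big\}.\tag{3.1}$$
The maps $C_k^\pm:B_X\to Y$ are non-expansive. Since $d_k\le2$ and $|\gamma|\le2$, the second entry in (3.1) is at most $h_k(x)-r_k^\pm$. Hence
$$C_k^\pm(x)\le h_k(x)-(r_k^\pm)_+,\tag{3.2}$$
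and *on $V_k$ both functions $C_k^\pm(x)$ equal their second entries*.

For $x\in B_X$ and $z\in Y$, put
$$\Theta(x,z)=\begin{cases}\operatorname{med}\big(z\wedge C_k^+(x),\ \Psi(x),\ z\vee(-C_k^-(x))\big)&\text{if }h_k(x)>0,\\ \Psi(x)&\text{if }h_k(x)\le0\text{ for all }k.\end{cases}$$
Finally, let $\Sigma(x)=\{\Theta(x,z):z\in\varepsilon\gamma(x)+E\}$.

**Proposition 3.1.** *Assume the following.*

- **(H1)** *If $h_k(x)\le0$, then $h_k(x)-(r_k^\pm)_+\le\pm\Psi(x)$ for both signs.*
- **(H2)** *The sets $\Sigma(x)$, $x\in B_X$, are pairwise disjoint.*

*Then there is a non-expansive injection $F:B_X\to B_Y$ such that:*

1. *$F(x)=\Psi(x)$ whenever $h_k(x)\le0$ for all $k$;*
2. *the range of $F$ contains $P=\bigcup_k\{y\in B_Y:\|y-y_k\|<\delta_k\}$.*

The proof builds a Lusin scheme and uses two classical facts.

- An injective continuous map between Polish spaces sends Borel sets to Borel sets (Lusin–Souslin [6, Theorem 15.1]).
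- A Borel subset of a Polish space is clopen in some finer Polish topology with the same Borel sets [6, Theorem 13.1].

By the second fact, each Borel subset of $Y$ carries a complete separable metric that dominates the norm distance and has the same Borel sets. Call such a metric *admissible*.

*Proof.* **Step 1: gluing.** Let $\Phi=(\Phi_k)$ be any sequence of non-expansive maps $B_X\to Y$. Put $F_\Phi(x)=\Theta(x,\Phi_k(x))$ if $h_k(x)>0$, and $F_\Phi(x)=\Psi(x)$ if there is no such $k$. Write
$$L_k=\Phi_k\wedge C_k^+,\qquad U_k=\Phi_k\vee(-C_k^-).$$
Then $L_k\le U_k$, and $L_k\le h_k\le-h_l\le U_l$ for $k\ne l$. If $h_l(x)\le0$, then $L_l(x)\le\Psi(x)\le U_l(x)$ by (H1) and (3.2). Therefore
$$F_\Phi=\Big(\Psi\vee\sup_kL_k\Big)\wedge\inf_kU_k .$$
So $F_\Phi$ is non-expansive. It maps into $B_Y$, because $L_k\le1$ and $U_k\ge-1$.

On $D_k$ we have $C_k^\pm\ge\min(1,\pm y_k+\delta_k)$. Hence
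$$x\in D_k,\quad\Phi_k(x)\in B_Y,\quad\|\Phi_k(x)-y_k\|<\delta_k\quad\Longrightarrow\quad F_\Phi(x)=\Phi_k(x).\tag{3.3}$$

**Step 2: bump functions.** For a node $s$ of length $n$, put
$$\beta_s(x)=\operatorname{med}\big(0,\ 2-2^n\operatorname{dist}(x,D_s),\ 1\big).$$
By (2.1), at most one node of each length has $\beta_s(x)>0$. If $s'$ properly extends $s$ and $\beta_{s'}(x)>0$, then $\beta_s(x)=1$. Thus, for each $x$, at most one node has $0<\beta_s(x)<1$.

Restrict the $\beta_s$ to a line segment. Each is $2^{|s|}$-Lipschitz, and its derivative vanishes almost everywhere on the set where its value is 0 or 1. Integrating gives
$$\sum_s2^{-|s|}\,|\beta_s(x)-\beta_s(x')|\le\|x-x'\|.\tag{3.4}$$

**Step 3: the recursion.** We declare certain nodes *live*. To each live node $s$ of length $n$ we attach a nonempty Borel set $P_s$ of norm diameter at most $\varepsilon2^{1-n}$.

To start, partition $P$ into Borel sets $P_k\subset\{y:\|y-y_k\|<\delta_k\}$. The node $(k)$ is live if $P_k\ne\emptyset$. If it is not live, put $e_k=0$.

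Suppose the sets of level $n$ have been chosen. For each live $s$ of length $n$, choose an admissible metric $\varrho_s$ on $P_s$. By (2.1) and the density of $E$, we can also choose $e_s\in E$ with
$$\|e_s+\varepsilon\gamma(x)-y\|\le6\varepsilon2^{-n}\qquad(x\in D_s,\ y\in P_s).\tag{3.5}$$
If $s^-$ is the parent of $s$, then $P_s\subset P_{s^-}$ by construction, so $\|e_s-e_{s^-}\|\le18\varepsilon2^{-n}$. Define
$$\Phi_k^n(x)=\varepsilon\gamma(x)+e_k+\sum_{\substack{s\text{ live},\ s_1=k\\2\le|s|\le n}}\beta_s(x)(e_s-e_{s^-}).$$
By (3.4), this map is $19\varepsilon$-Lipschitz, hence non-expansive. At each $x$ the sum is finite, so $\Phi_k^n(x)\in\varepsilon\gamma(x)+E$. By Step 1 and (H2), the map $F^n=F_{\Phi^n}$ is a continuous injection.

Consider the closed set
$$Z_n=\{x\in B_X:\operatorname{dist}(x,D_s)\ge2^{-n}\text{ for every live }s\text{ of length }n\}.$$
Its image $R_n=F^n(Z_n)$ is Borel.

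For each live $s$ of length $n$, partition $P_s\setminus R_n$ into at most countably many nonempty Borel sets. We require each piece to have diameter at most $\varepsilon2^{-n}$ in each of the separable metrics $\varrho_{s|1},\dots,\varrho_{s|n}$. Index the pieces by children of $s$, and declare those children live. This defines level $n+1$.

**Step 4: the limit.** The maps $\Phi_k^n$ converge uniformly to non-expansive maps $\Phi_k$. Put $F=F_\Phi$. By Step 1, $F$ is non-expansive and satisfies (1).

The sets $Z_n$ increase. On $Z_n$, every $\beta_s$ with $s$ live and $|s|>n$ vanishes, so $F=F^n$ there. Hence $F$ maps $\bigcup Z_n$ bijectively onto $\bigcup R_n$.

Call $\sigma\in\mathbb N^{\mathbb N}$ live if all its initial segments are live. Let $x\notin\bigcup Z_n$. For each $n$, there is a live node $s_n$ of length $n$ with $\operatorname{dist}(x,D_{s_n})<2^{-n}$. By (2.1), these nodes extend one another, and $x=\xi(\sigma)$ for the resulting live $\sigma$. Conversely, if $\sigma$ is live, then $\xi(\sigma)$ lies in no $Z_n$.

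Let $\sigma$ be live, and pick a point in each $P_{\sigma|n}$. For every $m$, a tail of this sequence is Cauchy in the complete space $(P_{\sigma|m},\varrho_{\sigma|m})$. Its norm limit therefore lies in every $P_{\sigma|m}$. Thus $\bigcap_nP_{\sigma|n}$ is a single point $y_\sigma$.

The sets of level $n+1$ partition $P\setminus(R_1\cup\dots\cup R_n)$. So $\sigma\mapsto y_\sigma$ is a bijection from the live sequences onto $P\setminus\bigcup R_n$.

Finally, let $\sigma$ be live, $x=\xi(\sigma)$ and $k=\sigma_1$. The sum defining $\Phi_k^n(x)$ telescopes, and by (3.5),
$$\Phi_k^n(x)=\varepsilon\gamma(x)+e_{\sigma|n}\longrightarrow y_\sigma .$$
By (3.3), $F(x)=y_\sigma$. So $F$ maps $B_X\setminus\bigcup Z_n$ bijectively onto $P\setminus\bigcup R_n$. It follows that $F$ is injective and satisfies (2). ∎

## 4. Identifying two points: proof of Theorem B

**Theorem 4.1.** *Let $p\ne q$ be non-isolated points of a compact metrizable space $M$. Let $K=M/\{p,q\}$ be obtained by identifying them. Then there is a non-expansive bijection $B_{C(M)}\to B_{C(K)}$ that is not an isometry.*

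For example, there is such a bijection from the ball of $c\oplus_\infty c$ onto the ball of $c$.

*Proof.* Identify $Y$ with $\{y\in C(M):y(p)=y(q)\}$. Give $M$ a metric bounded by 1, and put $\rho=\operatorname{dist}(\cdot,\{p,q\})$. Choose $\tau\in Y$ with $|\tau|\le\rho$, with $\tau=\rho$ near $p$, and with $\tau=-\rho$ near $q$. This fixes $\gamma=\gamma_1$. Let $E$ be the dense subspace of functions in $Y$ that are constant on a neighbourhood of $\{p,q\}$.

**The map $\Psi$.** For $x\in B_X$, put
$$m(x)=\max\{0,\ x(p)\wedge x(q),\ (-x(p))\wedge(-x(q))\},\qquad\kappa(x)=\big(x(p)\wedge(-x(q))\big)_+ .$$
With $w=\rho^2/4$, define
$$\Psi_0(x)=(1-w)\operatorname{med}(-m(x),x,m(x))+wx,$$
$$\Psi(x)=\operatorname{med}\big(\Psi_0(x),\ x,\ \tfrac18\kappa(x)\gamma(x)\big).$$
Both maps are non-expansive. The function $\Psi_0(x)$ belongs to $Y$ and lies pointwise between $0$ and $x$. So $\Psi(x)=\Psi_0(x)$ wherever $\kappa(x)\gamma(x)$ vanishes, in particular at $p$ and $q$. Thus $\Psi(x)\in B_Y$. A median lies between any two of its entries, so
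$$\Psi(x)\text{ lies between }0\text{ and }x,\qquad|\Psi(x)|\le m(x)+\rho/4.\tag{4.1}$$

**The cover.** Let $y\in B_Y$ with $|y(p)|<1$. Choose $0<\delta\le1/40$ with $|y(p)|<1-5\delta$, and a point of $E\cap B_Y$ at distance less than $\delta$ from $y$. By the Lindelöf property, we obtain a sequence $(y_k,\delta_k)$ with $|y_k(p)|<1-4\delta_k$ for which $P$ contains every such $y$. Note that $p,q\in V_k$.

**The tree.** The closed sets $T_k^\pm=\{r_k^\pm\le\rho/4\}$ miss $p$ and $q$. They are disjoint, since $r_k^++r_k^-\ge9/5$.

We choose points $p_k$ and closed neighbourhoods $N_k$ of $p$ by induction. First choose
$$p_k\in\bigcap_{l<k}N_l\setminus(T_k^+\cup\{p\}).$$
Put $Q_k^-=T_k^-\cup\{q,p_k\}$. Then choose $N_k$ disjoint from $Q_k^-$, and put $Q_k^+=T_k^+\cup N_k$.

For $l<k$ we have $p_k\in Q_k^-\cap Q_l^+$. The complement of $Q_k^+\cup Q_k^-$ contains a punctured neighbourhood of $q$, so it is infinite. Lemma 2.1 gives a tree, and
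$$h_k(x)\le x(p)\wedge(-x(q)).\tag{4.2}$$

**Verification of (H1).** Suppose $h_k(x)\le0$. Together with (4.2), this gives $h_k(x)\le-m(x)$.

On $T_k^\pm$, (2.2) and (4.1) give $h_k(x)\le\min(0,\pm x)\le\pm\Psi(x)$. Off $T_k^\pm$, we have
$$h_k(x)-r_k^\pm\le-m(x)-\rho/4\le\pm\Psi(x).$$

**Verification of (H2).** Let $f\in\Sigma(x)$. We show that $f$ determines $x$.

*Case 1: $\kappa(x)=0$.* By (4.2), all $h_k(x)\le0$, so $f=\Psi_0(x)$. Therefore $|f(p)|=m(x)$ and
$$|f|\le|f(p)|+\rho^2/4.\tag{4.3}$$
For fixed $m(x)$ and $u\notin\{p,q\}$, the value $f(u)$ is a strictly increasing function of $x(u)$. Since $M\setminus\{p,q\}$ is dense, $f$ determines $x$ within this case.

*Case 2: $\kappa(x)>0$.* Then $m(x)=0$ and $x(p)>0>x(q)$. We have $\Psi_0(x)=O(\rho^2)$ and $\gamma(x)=\tau+O(\rho^3)$. Hence $\Psi(x)=\frac18\kappa(x)\gamma(x)$ near $p$ and near $q$.

Recall that $p,q\in V_k$. Near $\{p,q\}$, each of $\Psi(x)$, $z$, $C_k^+(x)$ and $-C_k^-(x)$ therefore has the form $a+b\gamma(x)$ with $b>0$. So near these points $f=\varphi\circ\gamma(x)$, where $\varphi$ is piecewise affine with finitely many pieces, all of positive slope. Thus, for some $b,b'>0$,
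$$f=f(p)+b\gamma(x)\ \text{ near }p,\qquad f=f(p)+b'\gamma(x)\ \text{ near }q.$$
Since $\tau$ takes infinitely many values on each neighbourhood of $p$, Lemma 2.2 shows that $f$ determines $x$ within this case.

Moreover, (4.3) now fails: near $p$ if $f(p)\ge0$, and near $q$ if $f(p)<0$. So the two cases never give the same $f$.

**Conclusion.** Let $F$ be given by Proposition 3.1. If $y\in B_Y$ and $|y(p)|=1$, then $\kappa(y)=0$ and $m(y)=1$, so $F(y)=y$. All other points of $B_Y$ lie in $P$. Hence $F$ is bijective.

If $\|x\|=1$ and $x(p)=0$, then $F(x)=wx$ has norm at most $1/4$. Since $F(0)=0$, the map $F$ is not an isometry. ∎

Write $K'$ for the set of accumulation points of $K$. The next lemma is classical and goes back to Pełczyński [10]. We include its short proof.

**Lemma 4.2.** *Let $K_1,K_2$ be infinite compact metric spaces whose sets $I_1,I_2$ of isolated points are dense. Every homeomorphism $\varphi:K_1'\to K_2'$ extends to a homeomorphism $K_1\to K_2$.*

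*Proof.* Enumerate $I_1=\{v_n\}$, and let $\bar v_n$ be a point of $K_1'$ nearest to $v_n$. Choose distinct points $f(v_n)\in I_2$ within $1/n$ of $\varphi(\bar v_n)$. Then $\varphi\cup f$ is a continuous injection, hence an embedding. In the same way we obtain an embedding $\varphi^{-1}\cup g$ with $g:I_2\to I_1$.

The Cantor–Bernstein construction gives a bijection $I_1\to I_2$ that agrees at each point with $f$ or with $g^{-1}$. Its union with $\varphi$ is a continuous bijection, hence a homeomorphism. ∎

*Proof of Theorem B.* If $K'$ is finite, then $B_{C(K)}$ is plastic by [2]. Suppose $K'$ is infinite. By Theorem 4.1, it suffices to find distinct $p,q\in K'$ such that $K/\{p,q\}$ is homeomorphic to $K$.

A compact metrizable space $Z$ is homeomorphic to $Z/\{p,q\}$ in each of the following situations.

- **(i)** The points $p,q$ lie in a clopen Cantor set in $Z$. This follows from Brouwer's characterization of the Cantor set.
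- **(ii)** The points $p,q$ are the first two terms of a convergent sequence of distinct isolated points of $Z$. Here one shifts the sequence.

If the isolated points of $K$ are not dense, then $K$ contains a clopen Cantor set, and (i) applies.

Suppose they are dense. The infinite zero-dimensional space $K'$ either has infinitely many isolated points or contains a clopen Cantor set. By (ii) or (i), there are distinct $p,q\in K'$ with $K'/\{p,q\}\cong K'$. Lemma 4.2 now gives $K/\{p,q\}\cong K$. ∎

## 5. Folding: proof of Theorem A

Identifying two points changes the topology of an interval, so we need a second construction. Call a continuous surjection $\pi:M\to K$ a *fold* if:

- the image of every nonempty open set has nonempty interior;
- the points with at least two preimages are dense in $K$.

The maps $t\mapsto|2t-1|$ on $[0,1]$ and $z\mapsto z^2$ on $\mathbb T$ are folds. So are their products with the identity of $L$. Theorem A therefore follows from the next result.

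**Theorem 5.1.** *Let $\pi:M\to K$ be a fold between compact metrizable spaces, where $K$ has no isolated points. Then there is a non-expansive bijection $B_{C(M)}\to B_{C(K)}$ that is not an isometry.*

*Proof.* Note that $M$ has no isolated points either. We use the following elementary observation.

**(L)** If $f$ is built from finitely many continuous functions by $\vee$ and $\wedge$, then every nonempty open set has a nonempty open subset on which $f$ equals one of them.

**The space $E$ and the labels.** Let $E$ consist of the functions in $C(K)$ that are locally constant on some dense open set. It is a vector lattice containing the constants.

To see that $E$ is dense, take $f\in C(K)$ and a dense sequence $(t_n)$ in $K$. Let $N\subset\mathbb R$ be an open set of measure less than $\eta$ that contains every $f(t_n)$. Put $\theta(a)=\int_0^a1_{\mathbb R\setminus N}$. Then $\theta\circ f$ is constant near each $t_n$, and $\|\theta\circ f-f\|\le\eta$.

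The functions constant on a given nonempty open set form a proper closed subspace of $C(K)$. By Baire's theorem, applied to a countable base, there is a continuous $\tau:K\to[0,1]$ that is constant on no nonempty open set. It takes infinitely many values on each such set. We use this $\tau$ for the labels, so that $0\le\gamma_i\le2$.

**The map $\Psi$.** For $x\in B_X$, put
$$m(x)=\Big(\inf_{t\in K}\max\Big\{\min_{\pi^{-1}(t)}x,\ \min_{\pi^{-1}(t)}(-x)\Big\}\Big)_+ .$$
If $m(x)>0$, then on each fibre either $x\ge m(x)$ or $x\le-m(x)$. So in all cases there is $\mu(x)\in C(K)$ with
$$\mu(x)\circ\pi=\operatorname{med}(-m(x),x,m(x)).$$
The function $\mu(x)$ takes only the values $\pm m(x)$, so it is locally constant. The maps $m$ and $\mu$ are non-expansive.

Let $(W_j)_{j\ge1}$ be a base of nonempty open sets of $M$. Choose nonzero $w_j\in E$ with
$$0\le w_j\le2^{-j-3},\qquad\{w_j>0\}\subset\pi(W_j).$$
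For instance, take a small multiple of $(f-\frac12)_+$, where $f\in E$ is close to a Urysohn function supported in the interior of $\pi(W_j)$. Put
$$\alpha_j^\pm(x)=\Big(\inf_{W_j}(\pm x)-m(x)\Big)_+,\qquad\Lambda^\pm(x)=\sup_j\alpha_j^\pm(x)\,w_j .$$
Since $\|w_j\|\to0$, the function $\Lambda^\pm(x)$ is continuous, and it is locally a finite maximum wherever it is positive. Thus $\Lambda^\pm(x)\in E$ and $0\le\Lambda^\pm(x)\le1/16$. Suppressing the argument $x$, define
$$\Psi=\mu+\Lambda^+(1+\gamma_1-\mu)-\Lambda^-(1+\gamma_2+\mu).\tag{5.1}$$
Both brackets take values in $[0,4]$.

We check that $\Psi$ is non-expansive. Fix $t\in K$ and $x,x'\in B_X$. Put $d=\|x-x'\|$, and let $\Delta$ denote the increment from $x$ to $x'$, evaluated at $t$. The interval $J=[-d-\Delta\mu,\ d-\Delta\mu]$ contains 0.

If $w_j(t)>0$, then for every $x\in B_X$,
$$\alpha_j^\pm(x)=\Big(\inf_{W_j}(\pm x)\mp\mu(x)(t)\Big)_+ .$$
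This is the definition when $\pm\mu(x)(t)=m(x)$. Otherwise $\pm x\le-m(x)$ on the fibre over $t$, which meets $W_j$, and both sides vanish.

It follows that $\Delta\Lambda^+$ and $-\Delta\Lambda^-$ lie in $\frac1{16}J$. Also $\Delta\gamma_1-\Delta\mu$ and $-\Delta\gamma_2-\Delta\mu$ lie in $J$. The product rule for increments, applied to (5.1), gives
$$\Delta\Psi-\Delta\mu\in\tfrac{4+1+4+1}{16}\,J\subset J.$$
Hence $|\Delta\Psi|\le d$. Since $\Psi(0)=0$, the map $\Psi$ takes values in $B_Y$.

**The cover.** If $y\in B_Y$ is not $\{\pm1\}$-valued, then $\min|y|<1-5\delta$ for some $0<\delta\le1/40$. As in Section 4, we obtain a sequence $(y_k,\delta_k)$, with every $V_k$ nonempty, for which $P$ contains every such $y$.

**The tree.** By induction on $k$, we construct sets $Q_k^\pm$ and two points $p_k^\pm\in Q_k^\pm$ lying in one fibre over $V_k$.

Choose $0<\eta<1/4$ such that $V=\{r_k^+>\eta\}\cap\{r_k^->\eta\}$ is nonempty. Put $T^\pm=\{r_k^\pm\le\eta\}$. Since $r_k^++r_k^-\ge9/5$, the sets $T^+,T^-,V$ partition $K$. Start with $Q_k^\pm=\pi^{-1}(T^\pm)$, and add finitely many points of $\pi^{-1}(V)$ as follows.

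- **(a)** Add to $Q_k^-$ those points $p_l^+$, $l<k$, that lie in $\pi^{-1}(V)$.
- **(b)** Choose two new points $p_k^+,p_k^-$ in one fibre over $V$, and add $p_k^\pm$ to $Q_k^\pm$.
- **(c)** Whenever $2^{-j-1}>\eta$ and $W_j\cap\pi^{-1}(V)\neq\emptyset$, add one new point of this set to $Q_k^+$ and another to $Q_k^-$.

These choices are possible because $\pi$ is a fold and neither space has isolated points.

Let $l<k$. If $\pi(p_l^+)\in T^+$, then $p_l^-\in Q_k^+\cap Q_l^-$. Otherwise $p_l^+\in Q_k^-\cap Q_l^+$. Also $\pi^{-1}(V)$ is infinite. So Lemma 2.1 gives a tree.

For every $j$ and each sign, the construction ensures that
$$W_j\cap Q_k^\pm\ne\emptyset\qquad\text{or}\qquad4w_j\le(r_k^\pm)_+ .\tag{5.2}$$
Indeed, suppose $4w_j(t)>(r_k^\pm(t))_+$. Then $t\in\pi(W_j)$ and $r_k^\pm(t)<2^{-j-1}\le1/4$, so $t\notin T^\mp$. If $t\in T^\pm$, then $W_j$ meets $\pi^{-1}(T^\pm)$. If $t\in V$, then $\eta<2^{-j-1}$, and (c) applies.

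Since $p_k^+$ and $p_k^-$ lie in one fibre, (2.2) also shows that
$$m(x)>0\quad\Longrightarrow\quad h_k(x)\le-m(x)\text{ for all }k.\tag{5.3}$$

**Verification of (H1).** Suppose $h=h_k(x)\le0$, and write $m=m(x)$. Then $-h-m\ge0$ by (5.3). If $W_j$ meets $Q_k^\pm$, then (2.2) gives $\alpha_j^\mp(x)\le-h-m$. So in either case of (5.2),
$$4\alpha_j^\mp(x)w_j\le-h-m+(r_k^\pm)_+ .$$
Taking the supremum over $j$ and using (5.1), we obtain
$$\pm\Psi(x)\ge-m-4\Lambda^\mp(x)\ge h-(r_k^\pm)_+ .$$

**Verification of (H2).** Call a function *$x$-labelled* on a nonempty open set if it equals $a+b_1\gamma_1(x)+b_2\gamma_2(x)$ there, with $(b_1,b_2)\ne(0,0)$. Let $f=\Theta(x,z)\in\Sigma(x)$. We claim:

- **(I)** Every nonempty open set has a nonempty open subset on which $f$ is constant or $x$-labelled.
- **(II)** Either $f$ is $x$-labelled on some nonempty open set, or $x=f\circ\pi$.

The functions $\mu(x)$, $\Lambda^\pm(x)$, $y_k$ and $z-\varepsilon\gamma_1(x)$ all belong to $E$. So (I) follows from (3.1), (5.1) and (L).

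For (II), note that $\Psi(x)$ is $x$-labelled on every nonempty open set where $\mu(x)$ and $\Lambda^\pm(x)$ are constant and $\Lambda^+(x)+\Lambda^-(x)>0$.

Suppose first that all $h_k(x)\le0$, so that $f=\Psi(x)$. If some $\alpha_j^\pm(x)$ is positive, then $f$ is $x$-labelled somewhere. Otherwise $|x|\le m(x)$ and $f=\mu(x)$, so $x=f\circ\pi$.

Suppose next that $h_k(x)>0$. Then $m(x)=0$ by (5.3), and $x(p_k^+)>0$ by (2.2). So $\alpha_j^+(x)>0$ for some $j$ with $W_j\subset\pi^{-1}(V_k)$. Hence $\Lambda^+(x)>0$ on a nonempty open subset of $V_k$. On a smaller open set, all four functions $\Psi(x)$, $z$, $C_k^+(x)$ and $-C_k^-(x)$ are $x$-labelled. Now (L) gives (II).

Let $f\in\Sigma(x)\cap\Sigma(x')$. If $f$ is $x$-labelled on some open set, apply (I) for $x'$ inside that set. Lemma 2.2 then gives $x=x'$. The same holds with $x$ and $x'$ interchanged. In the remaining case, (II) gives $x=f\circ\pi=x'$.

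**Conclusion.** Let $F$ be given by Proposition 3.1. If $e\in C(K)$ is $\{\pm1\}$-valued, then $m(e\circ\pi)=1$. By (5.3), $F(e\circ\pi)=\Psi(e\circ\pi)=e$. All other points of $B_Y$ lie in $P$, so $F$ is bijective.

If $\min x=0$, then $m(x)=0$ and $h_k(x)\le-x(p_k^-)\le0$ for all $k$. Hence $F(x)=\Psi(x)$, which has norm at most $1/4$. In particular $F(0)=0$. Taking such an $x$ with $\|x\|=1$ shows that $F$ is not an isometry. ∎

## 6. Spheres: proof of Theorem C

Let $F:S_{C(M)}\to S_{C(K)}$ be a non-expansive surjection. The maximal proper faces of $B_{C(K)}$ are indexed by the compact space $\widehat K=K\times\{\pm1\}$. For $\phi=(t,\epsilon)\in\widehat K$, write $y(\phi)=\epsilon y(t)$ and $-\phi=(t,-\epsilon)$.

Fix $u\in M$. For a sign $s$, call $\phi\in\widehat K$ an *$s$-point* if $x'(u)=-s$ whenever $F(x')=-1$ on a neighbourhood of $\phi$.

**Claim.** *If $x\in S_{C(M)}$, $x(u)=s$ and $0<\eta<1$, then there is an $s$-point $\phi$ with $F(x)(\phi)\ge1-\eta$.*

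Let $W$ range over the open neighbourhoods of $u$ on which $sx>0$. Choose a continuous $g_W:M\to[1-\eta,1]$ with $g_W(u)=1$ and $g_W=1-\eta$ off $W$. Then $g_Wx$ has norm one, so there is $\phi_W$ with $F(g_Wx)(\phi_W)=1$.

Let $\phi$ be a cluster point of the net $(\phi_W)$. Since $\|g_Wx-x\|\le\eta$, we have $F(x)(\phi)\ge1-\eta$.

Suppose $F(x')=-1$ near $\phi$. For arbitrarily small $W$ we have $\|F(g_Wx)-F(x')\|=2$, and hence $\|g_Wx-x'\|=2$. This norm is attained at a point where $|g_Wx|=1$. That point lies in $W$, so $x'=-s$ there. By continuity, $x'(u)=-s$. This proves the claim.

Let $\phi$ be a $(+1)$-point and $\psi$ a $(-1)$-point. If $\psi\ne-\phi$, Urysohn's lemma gives $y\in S_{C(K)}$ equal to $-1$ near both $\phi$ and $\psi$. A preimage $x'$ of $y$ would satisfy both $x'(u)=-1$ and $x'(u)=1$. Hence $\psi=-\phi$.

Points of both kinds exist by the claim. So there is exactly one $(+1)$-point $\phi_u$, and $-\phi_u$ is the only $(-1)$-point. Letting $\eta\to0$ in the claim gives
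$$x(u)=\pm1\quad\Longrightarrow\quad F(x)(\phi_u)=\pm1 .$$

Now let $x\in S_{C(M)}$ be arbitrary, and put $x^\pm=\operatorname{med}(-1,\ x-x(u)\pm1,\ 1)$. Then $x^\pm(u)=\pm1$ and $\|x-x^\pm\|\le1\mp x(u)$. Non-expansiveness gives
$$1\mp F(x)(\phi_u)\le1\mp x(u)$$
for both signs. Therefore $F(x)(\phi_u)=x(u)$.

Since $u$ was arbitrary, $\|F(x)-F(x')\|\ge\|x-x'\|$ for all $x,x'$. So $F$ is an isometry. ∎

The use of distance 2 to match faces goes back to Tingley [5].
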